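\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\BB{{\mathbb B}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Dcal{{\mathcal D}}
\def\Mcal{{\mathcal M}}
\def\Ncal{{\mathcal N}}
\def\Ocal{{\mathcal O}}
\def\G{\Gamma}
\def\bs{\backslash}
\def\st{{\rm st}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand\GL{\operatorname{GL}}
\newcommand\U{\operatorname{U}}
\newcommand\edge{\text{---}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Rational elliptic surfaces as a ball quotient]{A short proof of the ball quotient theorem for rational elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

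\begin{abstract}
Heckman and Looijenga identified the moduli space of rational elliptic surfaces with an open subset of an $8$-dimensional ball quotient, and interpreted the four boundary divisors and the two cusps. We give a short proof of these results. The period map is inverted by an abelian integral, and the boundary is read off from a formula that expresses degrees as norms.
\end{abstract}

\maketitle

\section*{Introduction}

A rational elliptic surface with a section has an equation $y^2=x^3+3f_0x+2f_1$, in which $f_0$ and $f_1$ are binary forms of degree $4$ and $6$. Its singular fibers lie over the roots of $F=f_0^3+f_1^2$. Write $\Mcal$ for the moduli space of the surfaces for which $F$ is square free. By Deligne--Mostow theory, the periods of the curve $w^6=F$ identify the GIT quotient $\Dcal^*$ of the binary forms of degree $12$ with the Baily--Borel compactification of a $9$-dimensional ball quotient. Heckman and Looijenga \cite{HL} proved that the normalization $\Mcal^*$ of $\Dcal^*$ in $\Mcal$ is the Baily--Borel compactification of a quotient of a hyperball. This hyperball is perpendicular to a vector of norm $6$ in a lattice over the Eisenstein ring. They also matched the four components of $\Mcal^*-\Mcal$ and the two cusps with degenerations of the surface. These are the two main theorems of their paper (9.2 and 9.3 in the arXiv version), and they are reproved here as Theorems \ref{main1} and \ref{main2}.

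The starting point is theirs: a decomposition $F=f_0^3+f_1^2$ gives an equivariant map of degree $12$ from the curve $w^6=F$ to the elliptic curve $E$ with an automorphism of order $6$. We use two properties of this map.

First, the construction can be reversed. Lattice vectors perpendicular to the period point integrate to equivariant maps to $E$, of degree twice the norm. Such a map sends the twelve ramification points to the origin. If its degree is $12$, there is no room for other preimages, and its two coordinates yield polynomials $f_0$ and $f_1$. So the period map is bijective.

Second, the relation between degree and norm can be localized. When the base of the surface breaks into pieces, the degree of the modular function on a piece is twice the norm of the corresponding part of the lattice vector. So the lattice dictates the degeneration.

This replaces the dimension count for uniqueness and the homology computation on a special curve in \cite{HL}. It also removes the need for Persson's classification of singular fibers, for the list of strata of the Kontsevich compactification, and for most of the lattice theory. The transitivity statements for vectors of norm $6$ and for mirror traces now come out as consequences. Besides standard facts about Baily--Borel compactifications and stable maps, we quote two results, both of which are also inputs to \cite{HL}. One is the Deligne--Mostow theorem for twelve points, with Allcock's determination of its monodromy group. The other, needed only for the cusps, is a transitivity property of the Eisenstein $E_8$ lattice.

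The ball quotient structure on $\Mcal$ has been revisited several times. Doran \cite{doran} recovered it by pulling back local systems along Hurwitz families. The space $\Mcal$ is also related to the thetanull locus in the ball quotients for genus four curves of Kond\=o \cite{kondo} (via K3 surfaces, see also \cite{DK}) and of Looijenga \cite{trigonal}. The recent work of Hattori and Maeda \cite{HM} builds on the results of \cite{HL}. We know of no other proof of the description of the boundary.

The correspondence behind our first step is known in other settings. Cogolludo-Agust\'\i n and Libgober \cite{CL} relate decompositions of a ternary form to equivariant maps to $E$. Elkies \cite{elkies}, for binary sextics, and Kloosterman \cite{kloosterman}, for plane curves, identify the polynomial decompositions with minimal vectors of a Mordell--Weil lattice. Reading the norm as an area goes back to Thurston \cite{thurston}. Our contribution is to use this correspondence as the inverse of the period map, and to derive the boundary from its local form.

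Section \ref{sec:lattice} describes the lattice and recalls the Deligne--Mostow theorem. Section \ref{sec:maps} establishes the correspondence, and Section \ref{sec:period} deduces the first main theorem. Section \ref{sec:degen} proves the local degree formula, and Section \ref{sec:boundary} deduces the second main theorem. Three small lattice lemmas are placed in an appendix. The comparison with Miranda's compactification, which is also carried out in \cite{HL}, is not discussed.

\tableofcontents

\section{The lattice of a cyclic covering}\label{sec:lattice}

Put $\omega=e^{\pi i/3}$, $\Ocal=\ZZ[\omega]$ and $\theta=\omega-\bar\omega=\sqrt{-3}$. The units of $\Ocal$ form the group $\mu_6$, and $1-\omega=\bar\omega$ is one of them. The numbers $2$, $5$ and $6$ are not norms from $\QQ(\omega)$.

Let $\Lambda^k$ be the free $\Ocal$-module on $r_1,\dots,r_k$ with the Hermitian form
\[
\psi(r_i,r_i)=3,\qquad \psi(r_i,r_{i+1})=\theta,\qquad \psi(r_i,r_j)=0\quad (|i-j|>1),
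\]
and put $\Lambda=\Lambda^{10}$. The Gram determinants obey $d_k=3d_{k-1}-3d_{k-2}$, so for $k=1,\dots,10$ they are
\[
3,\ 6,\ 9,\ 9,\ 0,\ -27,\ -81,\ -162,\ -243,\ -243.
\]
Thus $\Lambda^k$ is positive definite for $k\le4$. Moreover $\Lambda^4$ and $\Lambda$ are \emph{unimodular}, by which we mean that $\theta^{-1}\psi$ is a perfect pairing. The \emph{norm} $\psi(v,v)$ of a lattice vector is a multiple of $3$, and a vector of norm $n$ is called an \emph{$n$-vector}. A $6$-vector is primitive and is not proportional to a $3$-vector. Angular brackets denote $\Ocal$-spans.

\subsection{The covering}
Let $F$ be a square free binary form of degree $12$ with zero set $D\subset\PP^1$, and let $\pi:C_F\to\PP^1$ be the curve $w^6=F$. The group $\mu_6$ acts by multiplication on $w$ and fixes the twelve points over $D$. The prefix \emph{eigen} will refer to the condition $\zeta^*a=\zeta^{-1}a$ for all $\zeta\in\mu_6$. Let $V_F\subset H^1(C_F;\CC)$ be the space of eigenclasses, and let $\Lambda_F\subset V_F$ consist of those with periods in $\Ocal$. An Euler characteristic count gives $\dim V_F=10$. The holomorphic eigenforms are the multiples of $\alpha_F=dt/w$, where $t$ is an affine coordinate on $\PP^1$. So the Hermitian form
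\[
\psi(a,b)=\frac1{2\theta}\int_{C_F}a\wedge\bar b
\]
has signature $(9,1)$ on $V_F$. The orthogonal complement of $\alpha_F$ consists of the eigenclasses of type $(0,1)$, and
\begin{equation}\label{area}
-\psi(\alpha_F,\alpha_F)=2\sqrt3\int_{\CC}|F(t)|^{-1/3}\,d\mathrm{Area}.
\end{equation}

By an \emph{arc} we mean an embedded path $\delta$ in $\PP^1$ that joins two points of $D$ and otherwise avoids $D$. Choose a lift $\tilde\delta$ and define $r_\delta\in V_F$ by
\begin{equation}\label{rdelta}
\psi(a,r_\delta)=\theta\int_{\tilde\delta}a\qquad(a\in V_F).
\end{equation}
Here $a$ is represented by a closed eigenform. The choice does not matter, since eigenfunctions vanish at the fixed points. As $2\theta^2=-6$, the class $r_\delta$ is up to sign Poincar\'e dual to the cycle $\sum_\zeta\zeta^{-1}[\zeta\tilde\delta]$. Hence $r_\delta\in\Lambda_F$. A \emph{chain} is an embedded path through all of $D$, made of consecutive arcs $\delta_1,\dots,\delta_{11}$.

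The following lemma is known (compare \cite[\S1]{trigonal}). We prove it because the normalization of $\psi$ is essential for us.

\begin{lemma}\label{basis}
For every chain there is an isometry $\Lambda\cong\Lambda_F$ which takes each $r_j$ to a unit multiple of $r_{\delta_j}$.
\end{lemma}

\begin{proof}
Represent $r_\delta$ by an eigenform supported in a thin neighborhood of $\pi^{-1}\delta$. Near an end point of $\tilde\delta$ this form is the differential of an eigenfunction $h$. It vanishes at the end point and, outside the thin neighborhood, is constant on each of the six sectors between the lifts of $\delta$. Its values to the left and to the right of $\tilde\delta$ satisfy $h_l-h_r=\epsilon$, for a universal sign $\epsilon$. At the initial point $h_r=\omega h_l$, so $h_l=\epsilon\omega$. At the terminal point $h_r=\bar\omega h_l$, so $h_l=\epsilon\bar\omega$.

Integrating along the left side of $\tilde\delta$ gives $\int_{\tilde\delta}r_\delta=\epsilon\theta$, so $r_\delta$ has norm $-3\epsilon$. Disjoint arcs give perpendicular classes and the signature is $(9,1)$, so this norm is $3$. If $\delta'$ meets $\delta$ in one end point only, then $\int_{\tilde\delta'}r_\delta$ is, up to sign, the value of $h$ on a sector, which is a unit. So suitable unit multiples of $r_{\delta_1},\dots,r_{\delta_{10}}$ have the Gram matrix of $\Lambda$.

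Let $a\in\Lambda_F$. Its period over $\tilde\delta-\omega\tilde\delta$ is $(1-\bar\omega)\int_{\tilde\delta}a$, so $\psi(a,r_\delta)\in\theta\Ocal$. As $\Lambda$ is unimodular, $a$ lies in the $\Ocal$-span of the $r_{\delta_j}$.
\end{proof}

Let $U\subset\PP^1$ be an open disc whose boundary avoids $D$. Let $V(U)\subset V_F$ consist of the classes of closed eigenforms with compact support over $U$, and put $\Lambda(U)=V(U)\cap\Lambda_F$. Disjoint discs give perpendicular subspaces. Suppose $U$ contains $n\le11$ points of $D$, and take a chain that begins by running through them inside $U$. If $n\geq 1$, then $\pi^{-1}U$ retracts onto the preimage of that part of the chain. By Poincar\'e duality,
\begin{equation}\label{local}
V(U)=\CC\Lambda(U),\qquad \Lambda(U)=\la r_1,\dots,r_{n-1}\ra .
\end{equation}
For $n\le1$ both are zero.

\subsection{The Deligne--Mostow theorem}
Let $\G=\U(\Lambda)$ and let $\BB$ be the ball of negative lines in $\CC\otimes_\Ocal\Lambda$. A \emph{mirror} is the locus in $\BB$ perpendicular to a $3$-vector. The mirrors form a locally finite collection, whose complement we denote by $\BB^\circ$. A \emph{cusp} is a primitive isotropic sublattice $\Ocal e\subset\Lambda$. Adding the cusps to $\BB$ gives a space $\BB^*$, in which the horoballs $-\psi(a,a)>c\,|\psi(a,e)|^2$ define the basic neighborhoods of $\Ocal e$. The quotient $\G\bs\BB^*$ is the Baily--Borel compactification \cite{BB}.

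Let $\Dcal\subset\Dcal^\st\subset\Dcal^*$ be the GIT quotients of the square free, the stable and the semistable binary forms of degree $12$. Stable means that all multiplicities are at most $5$, and $\Dcal^*-\Dcal^\st$ is one point. A \emph{marking} of $C_F$ is an isometry $\Lambda_F\cong\Lambda$. It turns $\CC\alpha_F$ into a point of $\BB$, the \emph{period point}.

\begin{theorem}[Deligne--Mostow \cite{DM}, Mostow \cite{mostow}, Allcock \cite{allcock}]\label{DMthm}
Two marked curves with the same period point are related by a $\mu_6$-equivariant isomorphism that respects the markings. The period map $\Dcal\to\G\bs\BB$ extends to an isomorphism $\Dcal^*\cong\G\bs\BB^*$, which takes $\Dcal^\st$ onto $\G\bs\BB$.
\end{theorem}

This is the case of twelve weights $\frac16$; see also \cite{thurston}. That the monodromy group is all of $\G/\mu_6$ is \cite[Theorem 5.1]{allcock}.

\begin{lemma}\label{vanishing}
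Let square free forms $F_s$ tend to a stable form $F_0$, and mark their curves so that the period points tend to $x\in\BB$. If $U$ is a small round disc centered at a root of $F_0$, then $\Lambda(U)$ is perpendicular to $x$ for small $s$.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_n$ be the roots of $F_s$ in $U$, so that $n\le5$. Join them by straight segments in lexicographic order. The classes $r_\delta$ of these segments span $\Lambda(U)$, and their lengths $\ell$ tend to $0$. On $U$ we have $|F_s|^{-1/6}\le c\sum_i|t-p_i|^{-n/6}$, so $\psi(\alpha_{F_s},r_\delta)=O(\ell^{1-n/6})$. By \eqref{area}, $-\psi(\alpha_{F_s},\alpha_{F_s})$ is bounded away from $0$. Hence the distance from the period point to the mirror of $r_\delta$ tends to $0$. By local finiteness, this mirror passes through $x$ for small $s$.
\end{proof}

\section{Maps to the Eisenstein curve}\label{sec:maps}

Let $E=\CC/\Ocal$, with coordinate $\xi$, so that $\int_Ed\bar\xi\wedge d\xi=\theta$. The origin is the only fixed point of $\mu_6$ on $E$. Suitable multiples $X$ of $\wp$ and $Y$ of $\wp'$ give $E$ the equation $X^3+Y^2=1$. Then $\zeta\in\mu_6$ acts by $(X,Y)\mapsto(\zeta^{-2}X,\zeta^{-3}Y)$, and $X^3:E\to\PP^1$ is the quotient map.

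\begin{proposition}\label{key}
Let $F$ be square free. The formulas
\[
u=(f_0/w^2,\ f_1/w^3),\qquad z=[u^*d\bar\xi]
\]
define bijections between
\begin{enumerate}
\item[(a)] the pairs of forms $(f_0,f_1)$ of degrees $4$ and $6$ with $f_0^3+f_1^2=F$,
\item[(b)] the equivariant morphisms $u:C_F\to E$ of degree $12$,
\item[(c)] the $6$-vectors $z\in\Lambda_F$ perpendicular to $\alpha_F$.
\end{enumerate}
No $3$-vector of $\Lambda_F$ is perpendicular to $\alpha_F$.
\end{proposition}

\begin{proof}
For any equivariant morphism $u$, the class $z=[u^*d\bar\xi]$ lies in $\Lambda_F$ and has type $(0,1)$. So it is perpendicular to $\alpha_F$, and
\[
\psi(z,z)=\tfrac12\deg u.
\]
Conversely, if $z\in\Lambda_F$ is perpendicular to $\alpha_F$, then $\bar z$ is the class of a holomorphic form with periods in $\Ocal$. Integrating it from a fixed point gives the unique equivariant $u$ with class $z$. This matches (b) with (c).

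An equivariant $u$ maps all twelve fixed points to the origin. If $u$ is nonconstant, its degree is therefore at least $12$, which proves the last assertion. If the degree is $12$, then $u^*(0)$ is the divisor of $w$. So $w^2u^*X$ and $w^3u^*Y$ are regular invariant sections of the pull-backs of $\Ocal_{\PP^1}(4)$ and $\Ocal_{\PP^1}(6)$. That is, they are forms $f_0$ and $f_1$, and $f_0^3+f_1^2=w^6=F$.

Finally, let a pair as in (a) be given. Then $f_0$ does not vanish at a root of $F$, since such a root would be multiple. So $f_0/w^2$ has twelve double poles, and $u$ has degree $12$.
\end{proof}

\begin{corollary}\label{open}
The isomorphism of Theorem \ref{DMthm} takes $\Dcal$ onto $\G\bs\BB^\circ$.
\end{corollary}

\begin{proof}
By the proposition, the period point of a square free form lies on no mirror. By Lemma \ref{vanishing}, a point of $\BB$ over a stable form with a multiple root lies on one.
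\end{proof}

\section{The period isomorphism}\label{sec:period}

The space $\Mcal$ is the $\GL_2(\CC)$-orbit space of the pairs $(f_0,f_1)$ with $f_0^3+f_1^2$ square free \cite{miranda}. It is a normal irreducible variety of dimension $8$, and it maps to $\Dcal$. Let $\Mcal^*$ be the normalization of $\Dcal^*$ in $\Mcal$, that is, the normal variety finite over $\Dcal^*$ with the function field of $\Mcal$. The proof below shows that it exists and contains $\Mcal$.

Fix a $6$-vector $z_o\in\Lambda$. Let $\Lambda_o$ be its orthogonal complement, $\BB_o\subset\BB$ the corresponding hyperball, and $\G_o=\U(\Lambda_o)$. By Lemma \ref{extend}, $\G_o$ and the stabilizer of $z_o$ in $\G$ induce the same group of transformations of $\BB_o$. A nonempty intersection of $\BB_o$ with a mirror is a hypersurface of $\BB_o$, called a \emph{mirror trace}. Put $\BB_o^\circ=\BB_o\cap\BB^\circ$.

\begin{theorem}[Heckman--Looijenga]\label{main1}
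The $6$-vectors of $\Lambda$ form a single $\G$-orbit, and the period map gives a commutative diagram
\[
\begin{array}{ccc}
(\Mcal^*,\Mcal)&\cong&(\G_o\bs\BB_o^*,\ \G_o\bs\BB_o^\circ)\\
\big\downarrow&&\big\downarrow\\
(\Dcal^*,\Dcal)&\cong&(\G\bs\BB^*,\ \G\bs\BB^\circ).
\end{array}
\]
\end{theorem}

\begin{proof}
Let $\Ncal$ be the $\G$-orbit space of the pairs $(x,z)$, where $z$ is a $6$-vector and $x\in\BB^\circ$ is perpendicular to $z$. This is a normal analytic space of dimension $8$, with one connected component for each orbit of $6$-vectors. Proposition \ref{key} defines a map $\Mcal\to\Ncal$. It is holomorphic, because $\alpha_F$ varies holomorphically with $(f_0,f_1)$ and $z$ is locally constant. It is surjective by Corollary \ref{open} and Proposition \ref{key}.

Suppose that two pairs, with discriminants $F$ and $F'$, have the same image. By Theorem \ref{DMthm} there is an equivariant isomorphism $C_F\cong C_{F'}$ that matches their $6$-vectors. Any equivariant isomorphism is induced by some $g\in\GL_2(\CC)$ with $F'\circ g=F$. By Proposition \ref{key}, this $g$ matches the two pairs. So $\Mcal\to\Ncal$ is bijective, and hence is an isomorphism of normal analytic spaces. Since $\Mcal$ is connected, there is one orbit of $6$-vectors, and $\Ncal=\G_o\bs\BB_o^\circ$.

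Automorphic forms on $\BB$ restrict to automorphic forms on $\BB_o$. So the inclusion induces a morphism $\G_o\bs\BB_o^*\to\G\bs\BB^*$, which pulls back an ample bundle to an ample bundle and is therefore finite. The preimage of $\Dcal$ is $\Ncal$. The graph of $\Mcal\cong\Ncal$ is an analytic irreducible component of the $8$-dimensional algebraic variety $\Mcal\times_\Dcal\Ncal$, so it is algebraic. Thus $\G_o\bs\BB_o^*$ is normal, is finite over $\Dcal^*$ and has the function field of $\Mcal$. It is therefore $\Mcal^*$.
\end{proof}

\begin{remark}
The lattice used in \cite{HL} is the projection of $H^1(C_F;\ZZ)$ to $V_F$, with a rescaled form. Since the translates of the cycles $\tilde\delta_j-\omega\tilde\delta_j$ generate $H_1(C_F;\ZZ)$, this projection is $\frac16\Lambda_F$. The $6$-vector of \cite{HL} comes from the same map $u$. So the two period maps agree.
\end{remark}

\begin{remark}
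The only $6$-vectors perpendicular to a very general point of $\BB_o$ are the unit multiples of $z_o$. Hence $\Mcal\to\Dcal$ is birational onto its image. It is not an embedding, as is stated in the arXiv version of \cite{HL}. Indeed, $\la r_1+r_2,\,r_4+r_5\ra$ is primitive and has no $3$-vectors. So it defines a $7$-dimensional family of square free forms with two decompositions that do not differ by units. The general member has no projective symmetry, as symmetric configurations have at most $5$ moduli. This does not affect the theorem, which concerns the normalization.
\end{remark}

\section{Degenerations}\label{sec:degen}

A \emph{degeneration} is a family of pairs $(f_{0,s},f_{1,s})$, meromorphic in $s$ near $0$, with $F_s$ square free for $s\ne0$. We allow finite base changes and the action of $\GL_2$. A degeneration has a limit in $\Mcal^*$, and every point of $\Mcal^*$ is such a limit.

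The modular function $J_s=f_{0,s}^3/F_s$ has degree $12$, and its poles are the roots of $F_s$. With these as marked points, it has a limit $J:P\to\PP^1$ as a stable map \cite{FP}. Thus $P$ is a tree of rational curves with twelve marked smooth points, and a component on which $J$ is constant has at least three points that are marked or nodal. A coordinate on a component $Q$ extends to the nearby fibers. In that coordinate we can arrange that $F_s$ tends to a form whose divisor is the image of the marked points under the retraction $P\to Q$. Conversely, a coordinate in which $F_s$ tends to a stable form belongs to a component of $P$. As $J_s-1=-f_{1,s}^2/F_s$, we have:
\begin{enumerate}
\item[$(*)$] On a component where $J$ is nonconstant, and away from the nodes, the poles of $J$ are the marked points and are simple. The values $0$ and $1$ are taken there with multiplicities divisible by $3$ and $2$.
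\end{enumerate}

Label a component of $P$ by $(n,e)$, where $n$ is its number of marked points and $e$ is the degree of $J$ on it. The types of degeneration that occur in the main theorem are the following.
\[
\begin{array}{c|l@{\qquad\qquad}c|l}
I_2&(10,12)\edge(2,0)& I_9&(9,0)\edge(3,12)\\[2pt]
II&(10,10)\edge(2,2)& I_6&(6,12)\edge(6,0)\\[2pt]
I^*_{4,4}&(2,6)\edge(8,0)\edge(2,6)& I_0^*&(6,6)\edge(6,6)
\end{array}
\]
The names are those of \cite[\S3.3]{HL}. They indicate the Kodaira fiber that a component of maximal degree carries over its node. For each type $T$, let $\Mcal^*(T)$ be the Zariski closure of the set of limits of degenerations of that type. This is the image in $\Mcal^*$ of the stratum of type $T$ of the Kontsevich compactification, which is the definition in \cite{HL}.

A node cuts $P$ into two \emph{halves}. Its vanishing loop $\gamma$ cuts a nearby fiber into two discs, one for each half. Let $z$ be the $6$-vector of that fiber.

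\begin{lemma}\label{degree}
Let $J$ have degrees $e'$ and $e''$ on the two halves, and let $U'$ and $U''$ be their discs. For small $s$ we have $z=z'+z''$, where $z'\in V(U')$ has norm $e'/2$ and $z''\in V(U'')$ has norm $e''/2$.
\end{lemma}

\begin{proof}
Let $B\subset\PP^1=E/\mu_6$ be a small disc around the value of $J$ at the node. Its preimage in $E$ is a disjoint union of discs. So $d\bar\xi$ is cohomologous to a closed eigenform $\beta$ that vanishes over $B$. For small $s$, the map $J_s$ takes a neighborhood of $\gamma$ into $B$. Since $u$ lifts $J_s$, the form $u^*\beta$ vanishes near $\pi^{-1}\gamma$. It is therefore a sum $\beta'+\beta''$ of closed eigenforms with compact support over $U'$ and $U''$.

On $U'$ the function $J_s$ takes every value outside $B$ exactly $e'$ times. Hence $u$ maps $\pi^{-1}U'$ with degree $e'$ over the part of $E$ where $\beta\ne0$. This gives $\int\beta'\wedge\bar\beta'=e'\int_E\beta\wedge\bar\beta=e'\theta$, and likewise for $\beta''$.
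\end{proof}

\begin{corollary}\label{halves}
Consider a half with $n\le5$ marked points, degree $e$ and disc $U$. Then $e$ is twice the norm of the orthogonal projection of $z$ to $V(U)$, and $n\ge2$.

If $n=2$, the half is irreducible, and for a generator $r$ of $\Lambda(U)$ we have
\begin{equation}\label{det}
\det\la z,r\ra=18-|\psi(z,r)|^2=18-\tfrac32e.
\end{equation}
If $n=3$, the half is irreducible or has two components, of which the outer one has two marked points.
\end{corollary}

\begin{proof}
By \eqref{local} the space $V(U)$ is positive definite, and the other summand of $z$ in Lemma \ref{degree} is perpendicular to it. This gives the formula for $e$, and hence \eqref{det}. A half with $n\le1$ would have degree $0$, contrary to stability. Two nested halves with the same marked points have the same $V(U)$ and hence the same degree. So by stability no component of our half has exactly two nodes and no marked point. The remaining assertions follow.
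\end{proof}

\section{The boundary}\label{sec:boundary}

From now on we identify $\Mcal^*$ with $\G_o\bs\BB_o^*$. A mirror trace is the locus perpendicular to a primitive positive definite sublattice $N\subset\Lambda$ of rank two, which contains $z_o$ and a $3$-vector. Its \emph{invariant} is $d=\det N$, a multiple of $3$. Let $\Delta(d)\subset\Mcal^*$ be the closure of the image of the traces of invariant $d$. The boundary $\Mcal^*-\Mcal$ is cut out by the discriminant of $F$, so it has pure codimension one and is the union of the $\Delta(d)$.

By Theorem \ref{main1}, the cusps of $\Mcal^*$ correspond to the $\G$-orbits of pairs $(z,I)$, where $I$ is a cusp of $\BB$ and $z\in I^\perp$ is a $6$-vector. By Theorem \ref{DMthm} all $I$ are $\G$-equivalent. Lemma \ref{cusps} then shows that $I^\perp/I\cong\Lambda^4\perp\Lambda^4$ and that $\Mcal^*$ has exactly two cusps. At the cusp $\infty_\theta$ the image of $z$ lies in one summand. At the cusp $\infty_0$ it has a component of norm $3$ in each.

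\begin{theorem}[Heckman--Looijenga]\label{main2}
The boundary $\Mcal^*-\Mcal$ has exactly four irreducible components:
\begin{align*}
\Mcal^*(I_2)&=\Delta(18),&\Mcal^*(II)&=\Delta(15),\\
\Mcal^*(I^*_{4,4})&=\Delta(9),&\Mcal^*(I_9)&=\Delta(6).
\end{align*}
Moreover, $\Mcal^*(I_6)=\{\infty_\theta\}$ and $\Mcal^*(I_0^*)=\{\infty_0\}$.
\end{theorem}

\begin{proof}
\emph{Step 1: the type at a very general point of a mirror trace.}
Let $x$ be a point of a trace with $\Lambda\cap x^\perp=N$, and take a degeneration whose limit is the image of $x$. We may assume that $F_s$ tends to a stable form $F_0$, which has a multiple root. Mark the curves so that $z=z_o$ and the period points tend to $x$. Let $Q\subset P$ be the component to which our coordinate belongs. The halves attached to $Q$ correspond to the multiple roots of $F_0$. By Lemma \ref{vanishing} their lattices $\Lambda(U)$ lie in $N$. As $N$ has rank two, there are three cases. In the last two, the sum of the $\Lambda(U)$ has rank two and is spanned by part of a basis of $\Lambda$, so it equals $N$.

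\emph{One double root.} By Corollary \ref{halves}, $P$ is $(10,12-e)\edge(2,e)$. By \eqref{det}, $e$ is even and less than $12$. So $J$ is nonconstant on $Q$. It has ten poles there, so $e$ is $0$ or $2$. Now $18-\frac32e=md$, where the index $m$ of $\la z,r\ra$ in $N$ is a norm from $\Ocal$. Hence either the type is $II$ and $d=15$, or the type is $I_2$ and $d\in\{18,6\}$.

\emph{Two double roots.} Here $N\cong\Lambda^1\perp\Lambda^1$, so $d=9$, and $z$ has a component of norm $3$ in each summand. Both halves have degree $6$, and the type is $I^*_{4,4}$.

\emph{One triple root.} Here $N\cong\Lambda^2$, so $d=6$, and the half has degree $12$. The type is $I_9$, unless $P$ is
\[
(9,0)\edge(1,12-e)\edge(2,e).
\]
In that event $18-\frac32e$ is $6$ times a nonzero norm, so $e$ is $8$ or $0$. If $e=8$, then by $(*)$ the node of the last component is a pole, and its degree is divisible by $3$. This is absurd. If $e=0$, then both nodes of the middle component are poles, so by $(*)$ it has at most $4+6+3$ points over $\{0,1,\infty\}$. But for degree $12$ the Riemann--Hurwitz formula requires at least $14$. So the type is $I_9$.

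\smallskip
\emph{Step 2: for each of these four types $T$, the set $\Mcal^*(T)$ lies in an irreducible closed subset of the boundary.}
For the types $I_2$ and $II$, let $W$ be the space of pairs $(f_0,f_1)$ with $F$ stable. Since $W$ is smooth and $\Mcal^*\to\Dcal^*$ is finite, the morphism $W\to\Dcal^*$ lifts to $\Mcal^*$. Use a coordinate on the component with ten marked points, with the node at $t=0$. Then $F_s$ and $f_{0,s}^3=J_sF_s$ converge. So the pairs converge to a point $(f_0,f_1)\in W$ whose discriminant has a double root at $0$ and ten simple roots. The degree of $f_0^3/F_0$ is $12$ if $f_0(0)\ne0$, and $10$ otherwise. So for type $II$ we have $f_0(0)=f_1(0)=0$. For type $I_2$ we have
\[
f_0(0)=-c^2,\qquad f_1(0)=c^3,\qquad 2f_1'(0)=-3cf_0'(0)
\]
for some $c\ne0$. Each of these two conditions defines an irreducible subset of $W$ that maps into the boundary.

For the types $I^*_{4,4}$ and $I_9$, use a coordinate on the component of degree $0$. Then $F_s$ tends to a stable form. So we can mark the curves in such a way that $z=z_o$ and the period points tend to some $x\in\BB_o$. Let $L$ be the sum of the lattices $\Lambda(U)$ of the multiple roots. A suitable chain shows that $L$ is $\G$-equivalent to $\la r_1,r_6\ra$, respectively $\la r_1,r_2\ra$. By Lemma \ref{vanishing}, $L$ lies in the positive definite space $x^\perp$, as does $z$. By Corollary \ref{halves} the projection of $z$ to $\CC L$ has norm $6$, so $z\in L$. By Lemma \ref{pairs}, the $\G$-orbit of $(L,z)$ depends only on the type. So all limits of that type lie in the image of one mirror trace.

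\smallskip
\emph{Step 3: the four components.}
By Step 1 the only possible invariants are $18$, $15$, $9$ and $6$. Since all $6$-vectors are equivalent, the lattices
\[
\la r_1+r_2,r_4\ra,\qquad\la r_1+r_2,r_3\ra,\qquad\la r_1,r_6\ra,\qquad\la r_1,r_2\ra
\]
show that each of them occurs. Step 1 also gives
\[
\Delta(18)\subset\Mcal^*(I_2),\qquad\Delta(15)\subset\Mcal^*(II),\qquad\Delta(9)\subset\Mcal^*(I^*_{4,4}).
\]
The left sides are nonempty hypersurfaces. By Step 2 they are therefore irreducible, and the inclusions are equalities. A very general point of a trace of invariant $6$ does not map into $\Delta(18)=\Mcal^*(I_2)$. So Step 1 gives $\Delta(6)\subset\Mcal^*(I_9)$, and we conclude in the same way.

\smallskip
\emph{Step 4: the cusps.}
Take a degeneration of type $I_6$ or $I_0^*$, and a chain that runs first through $U'$ and then through $U''$. In the notation of Lemma \ref{cusps},
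\[
V(U')=\CC(\Lambda'\perp I),\qquad V(U'')\subset V(U')^\perp=\CC(I\perp\Lambda'').
\]
By Lemma \ref{degree}, $z$ lies in $I^\perp$, and its components in $\Lambda'$ and $\Lambda''$ have norms $e'/2$ and $e''/2$. So $(z,I)$ represents $\infty_\theta$ for type $I_6$ and $\infty_0$ for type $I_0^*$.

That the period points tend to this cusp follows from the usual estimate (compare \cite[\S7]{HL}). The loop $\gamma$ encloses six roots, so it has a closed lift $\tilde\gamma$, and \eqref{rdelta} defines a class $r_\gamma\in\Lambda_{F_s}$. This class is perpendicular to $r_j$ for $j\ne6$, so it lies in $I$. In a coordinate on one component of $P$ we have $F_s\to t^6G$ with $G(0)\ne0$. So $\psi(\alpha_{F_s},r_\gamma)$ has a finite nonzero limit, namely $2\pi i\theta\,G(0)^{-1/6}$. On the other hand $-\psi(\alpha_{F_s},\alpha_{F_s})\to\infty$, by \eqref{area} and Fatou's lemma. So the period points eventually enter every horoball at $I$.

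It remains to check that both types occur. For $(f_0,f_1)=(t^2,\,t^6+s^3)$ we have
\[
J_s^{-1}=1+\big(t^3+(s/t)^3\big)^2,
\]
which is of type $I_0^*$. For $(f_0,f_1)=(-1-2t^3,\,1+3t^3+t^6+s^6)$ we have
\[
F_s(t)\to t^6(t^6-2t^3-1),\qquad s^{-6}F_s(s\tau)\to2-\tau^6,\qquad f_0(0)\ne0,
\]
which is of type $I_6$.
\end{proof}

\appendix
\section{Three lemmas on the lattice}

The arguments here are standard, and Lemmas \ref{extend} and \ref{cusps} have counterparts in the appendix of \cite{HL}. Put $\Lambda'=\la r_1,\dots,r_4\ra$ and $\Lambda''=\la r_7,\dots,r_{10}\ra$. Both are copies of the unimodular lattice $\Lambda^4$, so they are orthogonal summands of $\Lambda$.

\begin{lemma}\label{extend}
Every $g\in\U(\Lambda_o)$ extends to an element of $\G$ that multiplies $z_o$ by a unit.
\end{lemma}

\begin{proof}
Since $\Lambda$ is unimodular, the two orthogonal projections identify the quotient $\Lambda/(\Lambda_o\perp\Ocal z_o)$ with the discriminant modules of $\Lambda_o$ and of $\Ocal z_o$, taken with respect to $\theta^{-1}\psi$. The latter is $\Ocal/2\theta\cong\FF_4\times\FF_3$. The six units of this ring are the images of $\mu_6$. So $g$ acts on the module as some $\zeta\in\mu_6$, and then $g\perp\zeta$ preserves $\Lambda$.
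\end{proof}

\begin{lemma}\label{pairs}
If $L$ is $\la r_1,r_6\ra$ or $\la r_1,r_2\ra$, then its stabilizer in $\G$ is transitive on the $6$-vectors of $L$.
\end{lemma}

\begin{proof}
In the first case the $6$-vectors are $\zeta r_1+\zeta'r_6$ with $\zeta,\zeta'\in\mu_6$. We can multiply $\Lambda'$ and its orthogonal complement, which contains $r_6$, by units independently.

In the second case $ar_1+br_2$ has norm $|\theta a+b|^2+2|b|^2$. This equals $6$ if and only if either $|b|^2=3$ and $\theta a+b=0$, or $b\in\mu_6$ and $\theta a+b\in-2b\mu_3$. So up to units there are four $6$-vectors. The reflection
\[
v\mapsto v+\tfrac13(\omega^2-1)\psi(v,r_1)r_1
\]
lies in $\G$, preserves $b$ and multiplies $\theta a+b$ by $\omega^2$. It fixes the one $6$-vector perpendicular to $r_1$ and permutes the other three cyclically. The reflection in $r_2$ acts likewise, but fixes a different one.
\end{proof}

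\begin{lemma}\label{cusps}
Let $I=\Ocal e$ be the radical of $\la r_1,\dots,r_5\ra$. Then
\[
I^\perp=\la r_j:j\ne6\ra=\Lambda'\perp I\perp\Lambda''.
\]
The stabilizer of $I$ in $\G$ has two orbits on the $6$-vectors of $I^\perp$. They are distinguished by whether the components in $\Lambda'$ and $\Lambda''$ have norms $\{6,0\}$ or $\{3,3\}$.
\end{lemma}

\begin{proof}
We have $\la r_1,\dots,r_5\ra=\Lambda'\perp I$. The lattice $\la r_j:j\ne6\ra$ is primitive of rank $9$ and perpendicular to $I$, which gives the first assertion.

Put $K=\Lambda'\perp\Lambda''$. Every $3$-vector of $K$ lies in one summand, and each summand is spanned by a connected chain of $3$-vectors. So isometries of $I^\perp/I\cong K$ permute the summands, and the two cases are inequivalent. The group $\U(\Lambda^4)$ is transitive on $3$-vectors and on $6$-vectors \cite[Theorem 5.2]{allcock}. Hence $\U(K)$, which we regard as a subgroup of $\G$ fixing $e$, has just two orbits on the $6$-vectors of $K$.

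It remains to move a $6$-vector $k\in K$ to $k+\lambda e$, for any $\lambda\in\Ocal$. As $k$ is primitive, there is a linear form $\ell:K\to\Ocal$ with $\ell(k)=\lambda$. The map $v\mapsto v+\ell(v)e$ is an isometry of $K$ onto a sublattice $K_\ell$. The orthogonal complements of $K$ and $K_\ell$ are unimodular of rank two and contain $e$. Each has a basis $e,f$ with $\psi(e,f)=\theta$. Adding $\omega e$ to $f$ lowers its norm by $3$, so we may take $f$ isotropic. Hence $K\cong K_\ell$ extends to an element of $\G$ that fixes $e$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{allcock}
D.~Allcock: \textit{The Leech lattice and complex hyperbolic reflections}, Invent.\ Math.\ 140 (2000), 283--301.

\bibitem{BB}
W.L.~Baily, A.~Borel: \textit{Compactification of arithmetic quotients of bounded symmetric domains}, Ann.\ of Math.\ 84 (1966), 442--528.

\bibitem{CL}
J.I.~Cogolludo-Agust\'\i n, A.~Libgober: \textit{Mordell--Weil groups of elliptic threefolds and the Alexander module of plane curves}, \texttt{arXiv:1008.2018}.

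\bibitem{DM}
P.~Deligne, G.D.~Mostow: \textit{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ.\ Math.\ IHES 63 (1986), 5--89.

\bibitem{DK}
I.~Dolgachev, S.~Kond\=o: \textit{Moduli spaces of K3 surfaces and complex ball quotients}, \texttt{arXiv:math/0511051}.

\bibitem{doran}
B.R.~Doran: \textit{Hurwitz spaces and moduli spaces as ball quotients via pull-back}, \texttt{arXiv:math/0404363}.

\bibitem{elkies}
N.D.~Elkies: \textit{The identification of three moduli spaces}, \texttt{arXiv:math/9905195}.

\bibitem{FP}
W.~Fulton, R.~Pandharipande: \textit{Notes on stable maps and quantum cohomology}, Proc.\ Sympos.\ Pure Math.\ 62, Part 2 (1997), 45--96.

\bibitem{HM}
M.~Hattori, Y.~Maeda: \textit{K-moduli wall crossing and automorphic forms for the moduli space of rational elliptic surfaces}, \texttt{arXiv:2610.10777}.

\bibitem{HL}
G.~Heckman, E.~Looijenga: \textit{The moduli space of rational elliptic surfaces}, in: Algebraic Geometry 2000, Azumino, Adv.\ Stud.\ Pure Math.\ 36 (2002), 185--248; \texttt{arXiv:math/0010020}.

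\bibitem{kloosterman}
R.~Kloosterman: \textit{Mordell--Weil lattices and toric decompositions of plane curves}, \texttt{arXiv:1508.04300}.

\bibitem{kondo}
S.~Kond\=o: \textit{The moduli space of curves of genus 4 and Deligne--Mostow's complex reflection groups}, in: Algebraic Geometry 2000, Azumino, Adv.\ Stud.\ Pure Math.\ 36 (2002), 383--400.

\bibitem{trigonal}
E.~Looijenga: \textit{A ball quotient parametrizing trigonal genus 4 curves}, \texttt{arXiv:2211.09941}.

\bibitem{miranda}
R.~Miranda: \textit{The moduli of Weierstrass fibrations over $\PP^1$}, Math.\ Ann.\ 255 (1981), 379--394.

\bibitem{mostow}
G.D.~Mostow: \textit{Generalized Picard lattices arising from half-integral conditions}, Publ.\ Math.\ IHES 63 (1986), 91--106.

\bibitem{thurston}
W.P.~Thurston: \textit{Shapes of polyhedra and triangulations of the sphere}, Geom.\ Topol.\ Monogr.\ 1 (1998), 511--549.

\end{thebibliography}
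\end{document}
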